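\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Short Proof for Online Nash Welfare Maximization\\ Without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nash welfare, the geometric mean of the agents' utilities, is a standard objective for dividing resources fairly and efficiently.
Huang, Li, Shu, and Wei (2022) showed how to approximate it online, for divisible items and $N$ additive agents, without any predictions.
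Their competitive ratios are $\log^{1+o(1)}(\lambda N)$ on $\lambda$-balanced instances and $\log^{2+o(1)}\mu$ on $\mu$-impartial instances, and come from two different algorithms and analyses.
We derive both results from one short argument about one greedy rule, which maximizes the sum of a small positive power of the utilities.
The same argument improves the second ratio to $\log^{1+o(1)}\mu$, and to the optimal $O(\log\mu)$ when $\mu$ is known.
\end{abstract}

\section{Introduction}

Imagine that you schedule a telescope shared by several astronomers.
Every evening you learn what the coming night is worth to each of them, and you must split the night before knowing anything about later ones.
When the season ends, you will be judged by the \emph{Nash welfare}, the geometric mean of the astronomers' total utilities.
The obvious policy is to split each night so as to maximize the sum of the logarithms of their utilities so far.
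This policy overreacts.

\begin{example}
Ada has collected utility $100$ and values tonight at $100$.
Ben has collected nothing, because his targets have not yet risen, and values tonight at $1$.
If Ben gets a fraction $x$ of the night, the sum of logarithms is $\log(200-100x)+\log x$, which is largest at $x=1$.
Ben would get the entire night however small his positive value was.
\end{example}

If Ben's good nights are still ahead, this one is nearly wasted.
Had we maximized the sum of \emph{square roots}, he would have received only $2/101$ of it.
The logarithm gives the same reward for every doubling of a utility, however tiny that utility is, whereas a positive power gives only a small total reward for all the tiny doublings together.
We show that this one change, with a suitable exponent, is enough.

Some restriction on the instance is unavoidable.
Banerjee, Gkatzelis, Gorokh, and Jin~\cite{BGGJ} proved that the competitive ratio for $N$ agents is $\Omega(N)$ in general, and obtained $O(\log N)$ given accurate predictions of the \emph{monopolist utilities}, the agents' values for the set of all items.
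Huang, Li, Shu, and Wei~\cite{HLSW} dispensed with predictions for two classes of instances.
In a \emph{$\lambda$-balanced} instance the monopolist utilities are within a factor $\lambda$ of one another.
In a \emph{$\mu$-impartial} instance the utilities in the optimal allocation are within a factor $\mu$ of one another.
Their main results are the competitive ratios $\log^{1+o(1)}(\lambda N)$ and $\log^{2+o(1)}\mu$ for these classes.

\subsection{Our Contribution}

We prove both results by analyzing \emph{Power Greedy}, which allocates each item to maximize $\sum_i u_i^p$ for a fixed $0<p<1$.
The first-order conditions of the greedy steps telescope to
\[
  \sum_i u_i^*\,u_i^{p-1}\le\frac1p\sum_i u_i^p ,
\]
where $u_i$ and $u_i^*$ are the utilities under the algorithm and the optimum.
We apply the AM--GM inequality on the left and Jensen's inequality on the right.
For $p\approx1/\log\mu$, the outcome is a ratio of $O(\log\mu)$.
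Balanced instances are the special case $\mu=\lambda N$.

The argument is simpler than the original ones and gives more.
It removes a logarithmic factor for impartial instances, closing the gap between $\log\mu$ and $\log^2\mu$ left open in~\cite{HLSW}.
The results of that paper for unknown parameters and for binary values follow in a paragraph each.
Independently of the main proof, we also give a short construction showing that the ratios for known parameters are tight.
Table~\ref{tab:summary} lists the bounds.

\begin{table}[t]
\centering
\small
\caption{Competitive ratios. Here $\lambda^*$ and $\mu^*$ are the true parameters of the instance. Theorem numbers of~\cite{HLSW} refer to its second arXiv version. Lower bounds are capped at $\Omega(N)$.}
\label{tab:summary}
\medskip
\begin{tabular}{lllll}
\toprule
Setting & Bound in~\cite{HLSW} & Thm. & This paper & Thm. \\
\midrule
Balanced, $\lambda$ known & $O(\log(\lambda N))$ & 5 & same & \ref{thm:main} \\
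Balanced, unknown & $O(\log(\lambda^*N)(\log\log\lambda^*)^2)$ & 7 & same & \ref{thm:guess} \\
Impartial, $\mu$ known & $O(\log^2\mu)$ & 14 & $O(\log\mu)$ & \ref{thm:main} \\
Impartial, unknown & $O(\log^2\mu^*\,(\log\log\mu^*)^2)$ & 15 & $O(\log\mu^*\,(\log\log\mu^*)^2)$ & \ref{thm:guess} \\
Binary values & $O(\log\mu^*)$ & 9 & same & \ref{thm:binary} \\
\midrule
Lower bound, balanced & $\log^{1-o(1)}(\lambda N)$ & 19 & $\Omega(\log(\lambda N))$ & \ref{thm:lower-balanced} \\
Lower bound, impartial & $\log^{1-o(1)}\mu$ & 20 & $\Omega(\log\mu)$ & \ref{thm:lower-impartial} \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Other Related Works}

The shortest earlier analysis that we know of is by Huang, Lee, Shu, and Wang~\cite{LongArm}.
Assuming unit monopolist utilities, they reserve half of each item to secure a known base utility for every agent, and analyze the logarithmic greedy rule by a telescoping argument, their Fundamental Lemma of Nashian Allocation.
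Our Lemma~\ref{lem:greedy} is the analogue of that lemma for a power function.
Their argument uses the known scale of the utilities, so it does not by itself give either main result of~\cite{HLSW}.
They also exploit the closeness of Nash welfare to the $p$-mean welfare $(\frac1N\sum_iu_i^p)^{1/p}$ for $|p|\le1/\log N$, but in the opposite direction: they run the logarithmic rule in order to approximate the $p$-mean.

Maximizing $\sum_iu_i^p$ online is a case of the matching problem with concave returns of Devanur and Jain~\cite{DJ}, and we claim no novelty for the greedy rule itself.
As explained in~\cite{LongArm}, their method is $1/p$-competitive for $p$-mean welfare, an objective studied online by Barman, Khan, and Maiti~\cite{BKM}.
Such a guarantee does not imply one for Nash welfare, since an allocation with a nearly optimal $p$-mean may leave an agent with nothing.
Our contribution is the observation that the first-order inequality of the greedy rule controls the geometric mean as well.
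The choice of exponent parallels the use of the $\ell_{\log m}$ norm in place of the makespan in online load balancing on $m$ machines; see Awerbuch et al.~\cite{AAGKKV}.

Azar, Buchbinder, and Jain~\cite{ABJ} and Yang, Liao, Gao, and Kroer~\cite{YLGK} study greedy rules under other assumptions, such as a bounded range for each agent's nonzero values.
For binary values, Banerjee, Deo-Campo Vuong, and Kleinberg~\cite{BDK} show by majorization that water-filling is minimax optimal for a class of objectives that includes Nash welfare.
Our proofs do not rely on any of the results cited here.

\section{Preliminaries}

\subsection{Nash Welfare Maximization}

There are $N$ agents and $T$ divisible items.
Item $t$ has supply $s_t>0$, and each unit of it is worth $v_{it}\ge0$ to agent $i$.
An \emph{allocation} consists of amounts $x_{it}\ge0$ with $\sum_ix_{it}\le s_t$ for every $t$.
It gives agent $i$ the utility $u_i=\sum_tv_{it}x_{it}$, and its \emph{Nash welfare} is $(\prod_iu_i)^{1/N}$.
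We assume that every monopolist utility $V_i=\sum_ts_tv_{it}$ is positive, since otherwise all allocations have Nash welfare zero.

Fix an optimal allocation $x^*$, with utilities $u_i^*>0$ and Nash welfare $\OPT$.
The vector $u^*$ is unique, because the feasible utility vectors form a convex set and $\sum_i\log u_i$ is strictly concave.
Logarithms are natural unless a base is shown.
Inside asymptotic notation, a logarithm is read as the maximum of itself and $1$.

\subsection{Online Algorithms}

An online algorithm knows $N$.
At step $t$ it sees $s_t$ and $v_{1t},\dots,v_{Nt}$, and commits to $x_{1t},\dots,x_{Nt}$.
We write $u_{it}=\sum_{\tau\le t}v_{i\tau}x_{i\tau}$ for the utility of agent $i$ after this step, so that $u_{i0}=0$ and $u_{iT}=u_i$.
Let $\ALG$ be the Nash welfare of the algorithm, in expectation if it is randomized.
The algorithm is \emph{$\Gamma$-competitive} on a class of instances if $\OPT\le\Gamma\cdot\ALG$ throughout the class.

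\subsection{Balanced and Impartial Instances}

\begin{definition}[\cite{HLSW}]
The \emph{balance ratio} and the \emph{impartiality ratio} of an instance are
\[
  \lambda^*=\frac{\max_iV_i}{\min_iV_i}
  \qquad\text{and}\qquad
  \mu^*=\frac{\max_iu_i^*}{\min_iu_i^*}.
\]
The instance is \emph{$\lambda$-balanced} if $\lambda^*\le\lambda$, and \emph{$\mu$-impartial} if $\mu^*\le\mu$.
\end{definition}

We need two consequences of the standard optimality condition for Nash welfare~\cite{EG}.
The second also appears in~\cite{HLSW}.

\begin{lemma}
\label{lem:offline}
The utilities of every allocation satisfy $\frac1N\sum_iu_i\le\mu^*\cdot\OPT$.
Moreover, $\mu^*\le\lambda^*N$.
\end{lemma}

\begin{proof}
At $u^*$, the derivative of the sum of logarithms in the feasible direction $u-u^*$ is at most zero.
That is,
\begin{equation}
  \label{eq:offline}
  \sum_i\frac{u_i}{u_i^*}\le N .
\end{equation}
Hence $\frac1N\sum_iu_i\le\max_iu_i^*=\mu^*\min_iu_i^*\le\mu^*\cdot\OPT$.
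For the allocation that gives everything to agent $i$, inequality~\eqref{eq:offline} reads $V_i\le Nu_i^*$.
Thus $u_j^*\le V_j\le\lambda^*V_i\le\lambda^*Nu_i^*$ for all $i$ and $j$.
\end{proof}

\section{Balanced and Impartial Instances by One Algorithm}

Section~\ref{sec:known} contains the main proof, which gives the ratios for a known bound on $\lambda^*$ or $\mu^*$.
Section~\ref{sec:guess} removes the need for such a bound, and Section~\ref{sec:binary} treats binary values.

\subsection{Algorithm with a Known Upper Bound on Either Ratio}
\label{sec:known}

The algorithm has a single parameter $L>0$, which should be thought of as an estimate of $\log\mu^*$.

\medskip
\begin{algorithm}[H]
\caption{\textbf{Power Greedy} (with parameter $L>0$)}
\label{alg:power}
Set $p=\frac1{1+L}$.

\For{$t=1,\dots,T$}{
  Allocate amounts $x_{it}\ge0$ with $\sum_ix_{it}\le s_t$ that maximize $\sum_i(u_{i,t-1}+v_{it}x_{it})^p$.
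}
\end{algorithm}
\medskip

\begin{theorem}
\label{thm:main}
On every instance, Algorithm~\ref{alg:power} satisfies
\[
  \frac{\OPT}{\ALG}\le e\,(1+L)\,(\mu^*)^{1/L},
\]
which is at most $e^2(1+L)$ whenever $L\ge\log\mu^*$.
In particular, the algorithm is $O(\log\mu)$-competitive on $\mu$-impartial instances with $L=1+\log\mu$, and $O(\log(\lambda N))$-competitive on $\lambda$-balanced instances with $L=1+\log(\lambda N)$.
\end{theorem}

It is worth seeing first which parts of the earlier proofs have disappeared.
The potential $\sum_i\log u_{it}$ starts at $-\infty$, so it cannot be telescoped from the beginning.
For balanced instances, \cite{HLSW} therefore splits half of each item evenly, credits the agents with a changing estimate of their future utility, verifies this estimate at the end, and starts the analysis at a carefully chosen item.
The even split makes the ratio depend on $N$.
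For impartial instances, that paper instead rounds each item into $\lceil\log\mu\rceil$ items with binary values, and handles binary values through an extremal problem over a polytope and a Hardy-type inequality.
The potential $\sum_iu_{it}^p$ starts at $0$, and we need none of these steps.

\begin{lemma}
\label{lem:greedy}
The final utilities $u_i$ of Algorithm~\ref{alg:power} are positive and satisfy
\[
  \sum_iu_i^*\,u_i^{p-1}\le\frac1p\sum_iu_i^p .
\]
\end{lemma}

\begin{proof}
Fix an item $t$ and let $A_t=\{i:v_{it}>0\}$.
Every $i\in A_t$ has $u_{it}>0$.
Otherwise we could scale the allocation of item $t$ by $1-\varepsilon$ and give $\varepsilon s_t$ to agent $i$.
The objective would gain $(\varepsilon s_tv_{it})^p$ and lose $O(\varepsilon)$, a net gain for small $\varepsilon$ because $p<1$.
Each agent belongs to some $A_t$, so all final utilities are positive.

The objective of step $t$ is therefore differentiable at the chosen point, the terms outside $A_t$ being constant.
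Its derivative in the feasible direction $(x_{it}^*-x_{it})_i$ is at most zero.
This is the second inequality below:
\begin{align*}
  \sum_iv_{it}x_{it}^*\,u_i^{p-1}
  &\le\sum_{i\in A_t}v_{it}x_{it}^*\,u_{it}^{p-1}
  &&\text{($u_{it}\le u_i$ and $p<1$)}\\
  &\le\sum_{i\in A_t}v_{it}x_{it}\,u_{it}^{p-1}
  &&\text{(optimality of step $t$)}\\
  &\le\frac1p\sum_i\big(u_{it}^p-u_{i,t-1}^p\big).
  &&\text{($v_{it}x_{it}=u_{it}-u_{i,t-1}$ and $z^p$ is concave)}
\end{align*}
Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the AM--GM inequality, Lemma~\ref{lem:greedy}, Jensen's inequality, and Lemma~\ref{lem:offline}, in this order,
\[
  \OPT\cdot\ALG^{p-1}
  \le\frac1N\sum_iu_i^*\,u_i^{p-1}
  \le\frac1{pN}\sum_iu_i^p
  \le\frac1p\Big(\frac1N\sum_iu_i\Big)^p
  \le\frac1p\big(\mu^*\cdot\OPT\big)^p .
\]
Thus $(\OPT/\ALG)^{1-p}\le(\mu^*)^p/p$.
Substituting $p=\frac1{1+L}$ and using $(1+L)^{1/L}\le e$ gives
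\[
  \frac{\OPT}{\ALG}\le(1+L)^{1+1/L}(\mu^*)^{1/L}\le e\,(1+L)\,(\mu^*)^{1/L}.
\]
Both stated choices of $L$ are at least $\log\mu^*$, the second because $\mu^*\le\lambda^*N$.
\end{proof}

The use of AM--GM to pass from a sum of utility ratios to the Nash welfare follows~\cite{BGGJ}.

\subsection{Guessing the Exponent}
\label{sec:guess}

When no bound is given, we guess one at random, as in~\cite{HLSW}.
One extra coin lets the same algorithm serve both classes of instances.

\medskip
\begin{algorithm}[H]
\caption{\textbf{Power Greedy} (with unknown ratios)}
\label{alg:guess}
Draw an integer $k\ge0$ with probability $\frac1{(k+1)(k+2)}$, and an independent fair bit $b\in\{0,1\}$.

Run Algorithm~\ref{alg:power} with $L=2^k+b\log N$.
\end{algorithm}
\medskip

\begin{theorem}
\label{thm:guess}
On every instance, the ratio $\OPT/\ALG$ of Algorithm~\ref{alg:guess} is both
\[
  O\big(\log\mu^*\,(\log\log\mu^*)^2\big)
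  \qquad\text{and}\qquad
  O\big(\log(\lambda^*N)\,(\log\log\lambda^*)^2\big).
\]
\end{theorem}

\begin{proof}
Take $(r,b)=(\mu^*,0)$ for the first bound and $(r,b)=(\lambda^*,1)$ for the second.
Let $k\ge0$ be the least integer with $2^k\ge\log r$.
Then $2^k\le1+2\log r$ and $k=O(\log\log r)$.
In both cases $L=2^k+b\log N\ge\log\mu^*$, using Lemma~\ref{lem:offline} in the second.
Nash welfare is nonnegative, so we may keep only the outcome $(k,b)$ in the expectation.
Theorem~\ref{thm:main} then gives
\[
  \frac{\OPT}{\ALG}\le2(k+1)(k+2)\cdot e^2\,(2+2\log r+b\log N). \qedhere
\]
\end{proof}

The application to predictions in~\cite{HLSW} carries over.
Suppose that each $V_i$ has a prediction in $[V_i/\beta,\alpha V_i]$.
Dividing each agent's values by its prediction makes the instance $\alpha\beta$-balanced and preserves all ratios of Nash welfare.
The bounds above then hold with $\alpha\beta$ in place of $\lambda$ and $\lambda^*$.

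\subsection{Myopic Greedy and Binary Values}
\label{sec:binary}

The values are \emph{binary} if every item $t$ has a number $v_t>0$ such that $v_{it}\in\{0,v_t\}$ for all $i$.
\emph{Myopic Greedy} is the policy from the introduction: it allocates item $t$ to maximize $\sum_{i\in A_t}\log u_{it}$, where again $A_t=\{i:v_{it}>0\}$.
For binary values the exponent has no effect on the allocation, so there is nothing to guess.

\begin{theorem}
\label{thm:binary}
For binary values, Myopic Greedy satisfies $\OPT/\ALG\le e^2(2+\log\mu^*)$.
\end{theorem}

\begin{proof}
Ignore items that nobody values.
Let $f(z)$ be $\log z$, or $z^p$ with $0<p<1$.
By concavity, an allocation of item $t$ maximizes $\sum_{i\in A_t}f(u_{it})$ if and only if the whole supply goes to agents of $A_t$ with the largest marginal value $v_tf'(u_{it})$.
These are the agents of $A_t$ with the smallest $u_{it}$, so the condition does not depend on $f$.
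Hence a run of Myopic Greedy is a run of Algorithm~\ref{alg:power} for every $L$ at once.
Apply Theorem~\ref{thm:main} with $L=1+\log\mu^*$.
\end{proof}

\section{Lower Bounds}

Splitting every item evenly is $N$-competitive.
We show that the better of this rule and Power Greedy is optimal up to a constant factor when $\lambda$ or $\mu$ is known.
As noted in~\cite{BGGJ,HLSW}, it is enough to treat deterministic algorithms: the geometric mean is concave, so replacing a randomized algorithm by its expected allocation cannot decrease $\ALG$.

We adapt the triangular instances of~\cite{BGGJ,HLSW}.
Retiring the agent with the least \emph{total} utility allows the values to grow by only a factor $2$ per round.
Fix an integer $1\le n\le N$, and partition the agents into blocks whose sizes lie between $n$ and $2n-1$.
The blocks are processed one after another.
A block of size $m$ starts with all its agents active and lasts for rounds $t=1,\dots,m$.
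In round $t$, one unit of an item arrives that is worth $2^t$ to the active agents of the block and $0$ to everyone else.
Once it is allocated, an active agent of the block with the least utility retires.
For the agent $i$ who retires in round $t$, put
\[
  w_i=2^t
  \qquad\text{and}\qquad
  a_i=\frac{2^{t+1}}{m-t+1}.
\]

\begin{lemma}
\label{lem:triangle}
On this instance, $u_i\le a_i$ and $u_i^*=w_i$ for every agent $i$.
Moreover, $\big(\prod_iw_i/a_i\big)^{1/N}\ge\frac n{2e}$.
\end{lemma}

\begin{proof}
The first $t$ items of a block produce total utility less than $2^{t+1}$.
So the poorest of the $m-t+1$ active agents has utility at most $a_i$, and it values no later item.

Giving each item to the agent who retires in its round yields the utilities $w$.
An item of round $t$ is valued only by agents with $w_i\ge2^t$.
Hence, for any feasible utilities $u'$, each of the $N$ items contributes at most $1$ to $\sum_iu_i'/w_i$.
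By AM--GM, $w$ is optimal.

Finally, the product of $w_i/a_i$ over a block of size $m$ is $m!/2^m\ge(\frac m{2e})^m\ge(\frac n{2e})^m$.
\end{proof}

\begin{theorem}
\label{thm:lower-impartial}
For all $N$ and $\mu\ge1$, every online algorithm has competitive ratio $\Omega(\min\{N,\log\mu\})$ on $\mu$-impartial instances, even with binary values.
\end{theorem}

\begin{proof}
Take $n=\min\{N,1+\lfloor\log_4\mu\rfloor\}$.
The values are binary, and Lemma~\ref{lem:triangle} gives $\mu^*\le2^{2n-2}\le\mu$ and $\OPT/\ALG\ge\frac n{2e}$.
\end{proof}

For balanced instances we top up the monopolist utilities at the end, a device also used in~\cite{LongArm}.

\begin{theorem}
\label{thm:lower-balanced}
For all $N$ and $\lambda\ge1$, every online algorithm has competitive ratio $\Omega(\min\{N,\log(\lambda N)\})$ on $\lambda$-balanced instances.
\end{theorem}

\begin{proof}
Take $n=\min\{N,1+\lfloor\log_8(\lambda N)\rfloor\}$.
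The monopolist utilities $V_i$ in the construction are less than $4^n$.
Append one unit of a last item, worth $\max\{0,4^n/\lambda-V_i\}$ to agent $i$.
All monopolist utilities now lie in $[4^n/\lambda,4^n]$, so the instance is $\lambda$-balanced.

Let $c_i$ be the utility that the algorithm gives agent $i$ from the last item.
Since $\sum_ic_i\le4^n/\lambda$, $a_i\ge2/n$, and $n\le2^{n-1}$,
\[
  \frac1N\sum_i\frac{c_i}{a_i}\le\frac{n\,4^n}{2\lambda N}\le\frac{2\cdot8^{n-1}}{\lambda N}\le2 .
\]
Applying AM--GM to the numbers $1+c_i/a_i$ gives $\ALG\le\prod_i(a_i+c_i)^{1/N}\le3\prod_ia_i^{1/N}$.
The utilities $w$ remain feasible, so $\OPT/\ALG\ge\frac n{6e}$ by Lemma~\ref{lem:triangle}.
\end{proof}

\section{Conclusion}

Replacing the logarithm by a small positive power reduces the guarantees of Huang, Li, Shu, and Wei to one telescoping sum and two classical inequalities.
With a known parameter, the optimal competitive ratios are $\Theta(\min\{N,\log(\lambda N)\})$ for balanced instances and $\Theta(\min\{N,\log\mu\})$ for impartial instances.
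With unknown parameters, guessing the exponent still costs doubly logarithmic factors.
Theorem~\ref{thm:binary} avoids this cost for binary values, and we do not know whether it can be avoided in general.

\end{document}
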